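\documentclass[a4paper,reqno,oneside]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newenvironment{claimproof}[1][Proof]{\begin{proof}[#1]\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\vv}{\mathfrak{v}}
\newcommand{\bigO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\title[A complete answer to Grinblat's question]{A complete answer to Grinblat's question on\\ algebras of sets and rainbow matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\vv(n)$ be the least number such that any $n$ equivalence relations on a finite set, each with at least $\vv(n)$ elements in nontrivial classes, admit a rainbow matching, that is, $n$ disjoint pairs of which the $i$th is equivalent under the $i$th relation. A question of Grinblat, which arose in the study of algebras of sets, asks if $\vv(n)=3n-2$ whenever $n\geq 4$. Clemens, Ehrenm\"uller and Pokrovskiy proved that $\vv(n)=3n+\bigO(\sqrt n)$, and Munh\'a Correia and Sudakov obtained the exact value for all sufficiently large $n$. We settle the question in full by showing that $\vv(n)=3n-2$ for every $n\geq 4$.
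\end{abstract}
\maketitle

\section{Introduction}

An \emph{algebra} on a set $X$ is a nonempty family of subsets of $X$ that is closed under complements and finite unions. While studying when a family of algebras can cover the power set of $X$, Grinblat~\cite{G02,G15} was led to the smallest number $\vv(n)$ with the following property. Whenever $\mathcal A_1,\dots,\mathcal A_n$ are algebras on $X$ and each of them omits at least $\vv(n)$ pairwise disjoint subsets of $X$, there are $2n$ pairwise disjoint sets $U_i^1,U_i^2\subseteq X$, $i\in[n]$, such that no member of $\mathcal A_i$ contains one of $U_i^1,U_i^2$ and is disjoint from the other. He proved that $\vv(n)\geq 3n-2$ and that $\vv(3)=9$, and asked whether the lower bound is the truth from then on.

\begin{problem}[Grinblat~\cite{G02,G15}]\label{prob:G}
Does $\vv(n)=3n-2$ hold for every $n\geq4$?
\end{problem}

Grinblat also showed that $\vv(n)$ has a finite description (see~\cite{G15} and~\cite{CEP,NO}). The \emph{kernel} $\ker(A)$ of an equivalence relation $A$ is the union of its classes of size at least two. A \emph{rainbow matching} for equivalence relations $A_1,\dots,A_n$ consists of $2n$ distinct elements $x_1,y_1,\dots,x_n,y_n$ with $x_i\sim_{A_i}y_i$ for all $i$. Then $\vv(n)$ is the least number such that any $n$ equivalence relations on a finite set, with kernels of size at least $\vv(n)$, have a rainbow matching.

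Grinblat's upper bound $10n/3+\bigO(\sqrt n)$ from~\cite{G15} was lowered to $16n/5+\bigO(1)$ by Nivasch and Omri~\cite{NO}, and then to $3n+\bigO(\sqrt n)$ by Clemens, Ehrenm\"uller and Pokrovskiy~\cite{CEP}. A short proof of $\vv(n)=3n+\bigO(n^{3/4})$ was found by Munh\'a Correia, Pokrovskiy and Sudakov~\cite{MPS}. The strongest earlier result is due to Munh\'a Correia and Sudakov~\cite{MS}, who proved that there is an $n_0$ such that $\vv(n)=3n-2$ for all $n\geq n_0$. Their argument uses random sampling and needs $n$ to be large. In this paper we solve Problem~\ref{prob:G} completely.

\begin{theorem}\label{thm:main1}
Let $n\geq4$ and let $A_1,\dots,A_n$ be equivalence relations on a finite set with $|\ker(A_i)|\geq 3n-2$ for all $i\in[n]$. Then $A_1,\dots,A_n$ have a rainbow matching. Consequently, $\vv(n)=3n-2$ for every $n\geq4$.
\end{theorem}

As in~\cite{CEP}, we pass to an edge-coloured multigraph by joining two distinct elements with an edge of colour $i$ when they are equivalent under $A_i$. Calling a matching \emph{rainbow} if no colour occurs in it twice, we arrive at the following equivalent statement.

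\begin{theorem}\label{thm:main2}
Let $n\geq4$ and let $G$ be a finite multigraph whose edges are coloured with $n$ colours. If every colour class is a disjoint union of nontrivial cliques with at least $3n-2$ vertices in total, then $G$ has a rainbow matching of size $n$.
\end{theorem}

The case in which all cliques are edges is related to a conjecture of Aharoni and Berger~\cite{AB}, according to which $n$ matchings of size $n+1$ in a bipartite multigraph have a rainbow matching of size $n$. Aharoni, Kotlar and Ziv~\cite{AKZ} showed that size $\lceil 3n/2\rceil+1$ is enough. By Theorem~\ref{thm:main2}, size $\lceil 3n/2\rceil-1$ is enough for every $n\geq 4$, even if the multigraph is not bipartite. For large $n$ much more is known, as size $n+o(n)$ suffices~\cite{MPS}.

Our proof starts from an idea in the work of Nivasch and Omri~\cite{NO}, which in turn modifies Grinblat's argument: reserve two disjoint edges, instead of one, for as many colours as possible. In~\cite{NO} the reserved pairs are vertex-disjoint. We let them overlap in a tree-like way. A tree formed by $k$ pairs has only $3k+1$ vertices, and any one of them can be left unmatched, so the tree behaves like a single vertex, much as a blossom does in Edmonds' algorithm~\cite{E}. We also use the shortest of the switchings from~\cite{CEP}, and a version for such trees of what are called horns and rainbow horns in~\cite{MS}. The proof is elementary and does not rely on any of the results mentioned above.

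Theorem~\ref{thm:main2} is proved in the next section. Neither of its numerical assumptions can be weakened. If every colour class consists of the same $n-1$ disjoint triangles, then there is no matching of size $n$ at all. For $n=3$, two disjoint copies of $K_4$, properly coloured with the same three colours, have eight vertices in each colour and no rainbow matching of size three.

\section{Proof of Theorem~\ref{thm:main2}}

We first introduce the forests that we work with. We then take an optimal forest in a supposed counterexample and study the one colour that is left over. This leads to two rainbow triangles in the same three colours (Lemma~\ref{lem:twin}), from which we deduce that some fourth colour has fewer than $3n-2$ vertices.

Throughout, $G=(V,E)$ is a finite edge-coloured multigraph whose colour classes are disjoint unions of nontrivial cliques. An edge of colour $c$ is a \emph{$c$-edge}, its ends are \emph{$c$-neighbours}, and $V_c$ is the set of all ends of $c$-edges. We often use \emph{transitivity}: two distinct $c$-neighbours of a vertex are joined by a $c$-edge.

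\subsection{Forests of quads}

\begin{definition}
A \emph{quad} of colour $c$ is a pair of disjoint $c$-edges. A \emph{forest} on $U\subseteq V$ is a set $F$ of quads inside $U$, of pairwise distinct colours, such that the bipartite incidence graph between $U$ and $F$ has no cycle. The connected components of this graph partition $U$ into the \emph{components} of $F$. A component is \emph{trivial}, \emph{small} or \emph{large} if it contains no quad, one quad or at least two quads of $F$, respectively.
\end{definition}

A component with $k$ quads has $3k+1$ vertices. A quad of a new colour can be added to a forest if and only if its four vertices lie in four different components.

Deleting a quad $q$ from $F$ splits its component into four \emph{pieces} of $q$, each containing one vertex of $q$. An edge \emph{crosses} $q$ if its ends lie in two different pieces. Its \emph{direction} is the partition of the four pieces into the two that it meets and the two that it misses, so there are three directions. The two edges of $q$ have the same direction, which we call the direction of $q$. Two crossing edges are \emph{opposite} at $q$ if together they meet all four pieces. A colour $c$ \emph{fills} $q$ if two $c$-edges are opposite at $q$. If $c$ does not occur in $F$, then replacing $q$ by these two edges gives a forest with the same components.

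A vertex of $q$ is \emph{private} if it lies in no other quad of $F$, and $q$ is a \emph{leaf} if it has at least three private vertices. The quad of a small component is a leaf. Deleting the private vertices from the incidence graph shows that a large component has at least two leaves. It also shows that if there are exactly two, then the quads form a \emph{path}: they can be ordered so that consecutive quads share a vertex and all other pairs are disjoint.

A colour $c$ \emph{covers} a vertex if this vertex has a $c$-neighbour in its own component. We write $s_c(K)$ for the number of vertices of the component $K$ that $c$ does not cover, and say that $c$ \emph{saturates} $K$ if $s_c(K)=0$. Note that $s_c(K)=1$ if $K$ is trivial. Finally, $c$ is \emph{blocked} on $K$ if, for each quad $q$ of $K$, no $c$-edge is opposite at $q$ to an edge of $q$.

\begin{lemma}\label{lem:choice}
If $S\subseteq V$ has at most one vertex in each component of a forest $F$, then one can choose an edge from each quad of $F$ so as to obtain a matching that avoids $S$.
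\end{lemma}

\begin{proof}
Root each component at a vertex, using the vertex of $S$ if there is one. From each quad take the edge that misses its vertex closest to the root.
\end{proof}

\begin{lemma}\label{lem:leaf}
Let $K$ be a nontrivial component of a forest.
\begin{enumerate}
\item Suppose that $c$ is blocked on $K$ and covers a set $P$ of three private vertices of a leaf $q$ of $K$. Then $c$ fills $q$. More precisely, we can write $q=\{u_1u_2,u_3u_4\}$ and $P=\{u_2,u_3,u_4\}$ so that $u_2u_3$ and $u_4z$ are $c$-edges for some $z\in K\setminus P$.
\item If $K$ is small and $c$ is blocked on $K$, then $s_c(K)\in\{0,2,4\}$.
\item Suppose that three colours $c_1,c_2,c_3$ are blocked on $K$ and that, for $i\neq j$, no $c_i$-edge is opposite to a $c_j$-edge at a quad of $K$. Then $s_{c_1}(K)+s_{c_2}(K)+s_{c_3}(K)\geq4$.
\end{enumerate}
\end{lemma}

We call the notation in (a) the \emph{standard labelling} of $q$ for $c$.

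\begin{proof}
(a) Write $q=\{u_1u_2,u_3u_4\}$ with $u_1\notin P$. As $c$ is blocked, $u_3u_4$ is not a $c$-edge and $u_2$ has no $c$-neighbour in $K\setminus P$. So we may assume that $u_2u_3$ is a $c$-edge. By transitivity $u_4$ has no $c$-neighbour in $P$, and hence it has one in $K\setminus P$.

(b) By (a) we have $s_c(K)\neq1$, and $c$ cannot cover exactly one vertex of $K$.

(c) At a leaf $q$ only two directions are available to the three colours, and a direction in which one of them fills $q$ is not used by the others. Hence two of the colours fail to fill $q$, or one of them has no edge crossing $q$. If $K$ is small, we are done by (b). If $K$ is large, then by (a) the private vertices of each leaf contribute at least $2$ to the sum.
\end{proof}

The next lemma deals with a colour that covers almost all of a component without filling a leaf.

\begin{lemma}\label{lem:rigid}
Let $K$ be a nontrivial component of a forest $F$. Let $d$ be a colour that does not occur in $F$, is blocked on $K$, satisfies $s_d(K)\leq2$ and fills no leaf of $K$.
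\begin{enumerate}
\item We have $s_d(K)=2$. If $K$ is large, then it is a path, and each of its two leaves has exactly one private vertex not covered by $d$.
\item Suppose that $d$ fills no quad of $K$ at all, and let $r$ be a leaf of $K$. Then there is a set $H$ of vertices of $r$, at most one from each edge of $r$, with the following property. For every vertex $v\notin H$ there is a matching in $K\setminus\{v\}$ that consists of a $d$-edge and an edge from each quad of $K$ other than $r$. If $K$ is small, then $H$ is the unique $d$-edge in $K$, and otherwise $|H|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:leaf}(a), and (b) is clear if $K$ is small. So let $K$ be a path $r_1,\dots,r_k$ with $k\geq2$ and $r=r_1$. Denote the vertices of $r_i$ by $w_{i-1},w_i,x_i,y_i$, where $w_1,\dots,w_{k-1}$ are the shared vertices and $w_0,w_k$ are the uncovered ones. In this proof, neighbours are $d$-neighbours in $K$.

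If $x_iy_i$ is a $d$-edge, then no other $d$-edge crosses $r_i$. Indeed, such an edge would either be opposite to $x_iy_i$, or give a triangle of colour $d$ that uses all three directions. If $x_iy_i$ is not a $d$-edge, then, as $d$ covers $x_i$ and $y_i$ but does not fill $r_i$, all their neighbours lie in a single piece of $r_i$. This piece contains $w_j$ for some $j\in\{i-1,i\}$, and we say that $r_i$ \emph{points at} $w_j$. In this case the $d$-edges at $x_i$ and $y_i$ use two directions, so $r_i=\{w_{i-1}w_i,x_iy_i\}$. In both cases no $d$-edge joins the pieces of $r_i$ that contain $w_{i-1}$ and $w_i$.

Now let $0<i<k$. By the last remark, all neighbours of $w_i$ lie in $\{x_i,y_i,x_{i+1},y_{i+1}\}$. Hence one of $r_i,r_{i+1}$ points at $w_i$, say $r_i$. The neighbours of $x_i$ and $y_i$ then lie in $\{w_i,x_{i+1},y_{i+1}\}$. Since $x_i$ and $y_i$ have no common neighbour, one of them is joined to $x_{i+1}$ or $y_{i+1}$, and so $r_{i+1}$ points at $w_i$ as well. No quad points at two vertices, and therefore $k=2$.

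It follows that $\{x_1,y_1,w_1,x_2,y_2\}$ is partitioned into nontrivial cliques of colour $d$. As $x_1y_1$ and $x_2y_2$ are not $d$-edges, we may assume that these cliques are $\{w_1,x_1,x_2\}$ and $\{y_1,y_2\}$. The matchings $\{w_1x_1,x_2y_2\}$ and $\{y_1y_2,w_1w_2\}$ show that $H=\{w_1\}$ is as required.
\end{proof}

\subsection{Optimal configurations}

From now on let $G$ be a counterexample to Theorem~\ref{thm:main2} with $n\geq4$ as small as possible. Then $G$ has a rainbow matching of size $n-1$. For $n\geq5$ this follows from minimality. For $n=4$ it can be found greedily, because a colour all of whose edges meet a set $S$ has at most $2|S|$ vertices.

\begin{definition}
A \emph{configuration} $(F,N,d)$ consists of a rainbow matching $N$, a forest $F$ on $V\setminus V(N)$ and a \emph{missing} colour $d$, such that $d$ does not occur in $F\cup N$ and every other colour occurs exactly once. It is \emph{optimal} if $|F|$ is as large as possible and, subject to this, $F$ has as few nontrivial components as possible. Here the optimum is taken over all configurations, with any missing colour.
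\end{definition}

A rainbow matching of size $n-1$ gives a configuration with $F=\varnothing$, so optimal configurations exist. Whenever we delete an edge from $N$, its ends become trivial components.

Given a configuration, let $L$ be a rainbow matching that contains a $d$-edge, and delete from $F$ and $N$ all quads and edges whose colours occur in $L$. We call $L$ \emph{augmenting} if it avoids the remaining edges of $N$ and has at most one vertex in each component of the remaining forest. By Lemma~\ref{lem:choice} such an $L$ extends to a rainbow matching of size $n$, so there are no augmenting matchings.

An edge of $N$ is \emph{$c$-attached} to a component $K$ if one of its ends has a $c$-neighbour in $K$, and \emph{doubly $c$-attached} if both do. Let $t_c(K)$ be the number of edges of $N$ that are $c$-attached to $K$, let $\nu_c$ be the number of edges of $N$ that are $c$-attached to no component, and put
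\[
\eps_c(K):=1-|K\setminus V_c|-t_c(K).
\]

\begin{lemma}\label{lem:basic}
Let $(F,N,d)$ be an optimal configuration.
\begin{enumerate}
\item The colour $d$ is blocked on every component.
\item Let $c$ be $d$ or a colour of $N$. Then no $c$-edge joins two components. Hence every vertex of $V_c\setminus V(N)$ not covered by $c$ has a $c$-neighbour in $V(N)$, and no two such vertices have a common $c$-neighbour.
\item Every edge of $N$ is $d$-attached to at most one component.
\item We have $\eps_d(K)\leq 1-\lceil s_d(K)/2\rceil$ for every component $K$, and $\eps_d(K)\leq 1-s_d(K)$ if no edge is doubly $d$-attached to $K$. Moreover,
\begin{equation}\label{eq:count}
\sum_K\eps_d(K)\geq 1+\nu_d+|V(N)\setminus V_d|.
\end{equation}
In particular, $d$ saturates some component.
\item If $K$ is nontrivial and $d$ fills no leaf of $K$, then $\eps_d(K)\leq0$. If equality holds, then exactly one edge $xy\in N$ is $d$-attached to $K$ and $d$ leaves exactly two vertices of $K$ uncovered, one a $d$-neighbour of $x$ and the other a $d$-neighbour of $y$.
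\end{enumerate}
\end{lemma}

\begin{proof}
A $d$-edge together with an opposite edge of a quad is augmenting, and so is a $d$-edge between two components. If $m\in N$ and an edge $e$ of the same colour joins two components, then we can delete $m$ from $N$ and add the quad $\{m,e\}$ to $F$, contrary to optimality. With transitivity this proves (a) and (b).

If $xy\in N$ is $d$-attached to two components, then by (b) there are $d$-edges $xw$ and $yw'$ with $w,w'$ in different components. Deleting $xy$ from $N$ and adding $\{xw,yw'\}$ to $F$ gives a configuration with more quads, in which the colour of $xy$ is missing. This proves (c).

By (b), $s_d(K)$ is at most $|K\setminus V_d|+t_d(K)$ plus the number of edges doubly $d$-attached to $K$, which gives both bounds on $\eps_d(K)$. Since $|F|+|N|=n-1$ and, by (c), $|N|=\nu_d+\sum_K t_d(K)$, we have
\begin{align*}
3n-2\leq|V_d|&=3|F|+\sum_K\big(1-|K\setminus V_d|\big)+2|N|-|V(N)\setminus V_d|\\
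&=3n-3+\sum_K\eps_d(K)-\nu_d-|V(N)\setminus V_d|.
\end{align*}
This proves (d). In (e) we have $s_d(K)\geq2$ by Lemma~\ref{lem:rigid}(a), so $\eps_d(K)\leq 0$. Equality forces $s_d(K)=2$, $t_d(K)=1$ and $K\subseteq V_d$, and the rest follows from (b).
\end{proof}

Two operations turn an optimal configuration $(F,N,d)$ into another one. If $d$ fills a quad $q$, we may \emph{exchange} $q$ for a quad of colour $d$. This keeps $N$ and all components, and the colour of $q$ becomes missing. If $xy\in N$ and $xw$ is a $d$-edge with $\{w\}$ a trivial component, we may \emph{switch}, that is, replace $xy$ by $xw$ in $N$. This keeps $F$, replaces the component $\{w\}$ by $\{y\}$, and the colour of $xy$ becomes missing.

\begin{lemma}\label{lem:nbrs}
Let $(F,N,d)$ be optimal, let $xy\in N$ have colour $c$, and let $xw$ be a $d$-edge with $w$ in a component $K$.
\begin{enumerate}
\item All $c$-neighbours of $x$ and $y$ outside $V(N)$ lie in $K$.
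\item Let $x'y'$ be another edge of $N$ and let $x'w'$ be a $d$-edge with $w'$ in a component $K'\neq K$. Then $yy'$ is not a $c$-edge, and all $c$-neighbours of $y'$ outside $V(N)$ lie in $K\cup K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), a $c$-neighbour $u$ in another component would give the augmenting matching $\{xw,yu\}$. For (b), delete $xy$ and $x'y'$ from $N$ and add $\{xw,x'w'\}$ to $F$. If $yy'$ is a $c$-edge, add it to $N$. If instead $y'u$ is a $c$-edge with $u$ in a third component, add $\{xy,y'u\}$ to $F$. Either way we obtain a configuration with more quads.
\end{proof}

We say that a colour $c$ is \emph{linked to $d$ outside} a component $K$ if
\begin{enumerate}[label=(L\arabic*)]
\item $c$ is the colour of a quad $r$ in a component other than $K$, and some $d$-edge crosses $r$ and misses a private vertex of $r$, or
\item $c$ is the colour of an edge of $N$ that is $d$-attached to a component other than $K$.
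\end{enumerate}
In particular, (L1) holds for the colour of any leaf outside $K$ that $d$ fills.

\begin{lemma}\label{lem:link}
Let $(F,N,d)$ be optimal and let $q$ be a quad in a component $K$.
\begin{enumerate}
\item If $c$ is linked to $d$ outside $K$, then $c$ is blocked on $K$, and no $c$-edge is opposite to a $d$-edge at $q$.
\item Let $c,c'$ be the colours of two leaves outside $K$ that $d$ fills, or of two edges of $N$ that are $d$-attached to two distinct components other than $K$. Then no $c$-edge is opposite to a $c'$-edge at $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In case (L1), let $g$ be a $d$-edge that crosses $r$ and misses a private vertex $u$, and let $h$ be the edge of $r$ that misses $u$. As $d$ is blocked, exactly one piece of $r$ meets both $g$ and $h$. In case (L2), let $h=xy\in N$ be the edge of colour $c$ and let $g=xw$ be a $d$-edge with $w$ in a component other than $K$.

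If a $c$-edge $e$ were opposite to an edge $f$ of a quad of $K$, then $\{e,f,g\}$ would be augmenting. So $c$ is blocked on $K$. If a $c$-edge $e$ is opposite to a $d$-edge $e'$ at $q$, delete $q$ as well as $r$ or $xy$, and add the quads $\{g,e'\}$ and $\{h,e\}$. This gives a configuration in which the colour of $q$ is missing. In case (L2) it has more quads. In case (L1) it has as many quads as before, but two nontrivial components have merged, apart from the vertex $u$, which is now a trivial component. Both outcomes contradict optimality.

(b) Suppose that a $c$-edge $e$ and a $c'$-edge $e'$ are opposite at $q$. In the first case, let $u_i$ and $u_i'$ be standard labellings of the two leaves for $d$. Replace $q$ and the two leaves by
\[
\{u_2u_3,u_2'u_3'\},\qquad \{e,u_1u_2\},\qquad \{e',u_3'u_4'\}.
\]
The result is a forest of the same size with fewer nontrivial components, since $K$ has merged with the component of the first leaf, apart from the now trivial component $\{u_4\}$. In the second case, let the two edges be $xy$ and $x'y'$, with $d$-edges $xw$ and $x'w'$ leading to the two components. Deleting $q$, $xy$, $x'y'$ and adding $\{xw,x'w'\}$, $\{e,xy\}$, $\{e',x'y'\}$ gives a configuration with more quads.
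\end{proof}

We now average~\eqref{eq:count} over several missing colours.

\begin{lemma}\label{lem:avg}
Let $(F,N,d)$ be optimal.
\begin{enumerate}
\item The colour $d$ does not fill leaves in three different components.
\item Suppose that $d$ fills two leaves, of colours $a$ and $b$, lying in components $K_0$ and $K_1$, which may coincide. Then
\[
\sum_{K\in\{K_0,K_1\}}\max\big\{0,\,3-s_a(K)-s_b(K)-s_d(K)\big\}\geq3.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ consist of $d$ and the colours of some leaves that $d$ fills. By an exchange, each $\alpha\in I$ is missing in an optimal configuration with the same matching $N$ and the same components, so Lemma~\ref{lem:basic}(b)--(d) apply to $\alpha$.

\begin{claim}\label{cl:horn}
Let $xy\in N$ and $\alpha,\beta\in I$. There are no $\alpha$-edge $xw$ and $\beta$-edge $yw'$ such that $w$ and $w'$ lie in different components.
\end{claim}

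\begin{claimproof}[Proof of Claim~\ref{cl:horn}]
Suppose that there are. By Lemma~\ref{lem:basic}(c) we have $\alpha\neq\beta$. We delete $xy$ from $N$ and construct a forest that uses $d$ and all colours of $F$, contradicting optimality. By symmetry let $\alpha\neq d$, and let $q$ be the leaf of colour $\alpha$. At most one of $w,w'$ lies in the component of $q$. Fix a piece of $q$, taking the one that contains $w$ or $w'$ if there is one. Let $g$ be a $d$-edge crossing $q$ and $h$ an edge of $q$, both missing this piece. Exactly one piece meets both $g$ and $h$. If $\beta=d$, we replace $q$ by $\{xw,h\}$ and $\{g,yw'\}$.

Now let $\beta$ be the colour of a second leaf $q'$. We replace $q$ and $q'$ by
\begin{equation}\label{eq:three}
\{g,g'\},\qquad\{xw,h\},\qquad\{h',yw'\}
\end{equation}
for a suitable $d$-edge $g'$ and a suitable edge $h'$ of $q'$. If $q$ and $q'$ lie in different components, then choosing $g',h'$ at $q'$ in the same way as $g,h$ at $q$ yields a forest.

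It remains to treat the case that $q$ and $q'$ lie in the same component $K$. Here we choose $g$ and $h$ afresh. By symmetry let $w'\notin K$. Take standard labellings $u_i,z,P$ of $q$ and $u'_i,z',P'$ of $q'$ for $d$. Deleting $q$ and $q'$ splits $K$ into the six vertices of $P\cup P'$ and one further component, which contains $u_1$ and $u_1'$. By transitivity we may replace $w=u_2$ by $u_1$ and $w=u_3$ by $u_4$, so we assume $w\notin\{u_2,u_3\}$. Also $z'\notin\{u_2,u_3\}$, as otherwise $u_2u_4'$ would be a $d$-edge opposite to $u_3u_4$. Put $g=u_2u_3$ and choose the other edges as follows.
\[
\begin{array}{l|c|c|c}
 & g' & h & h'\\ \hline
w\notin P\cup P' & u_2'u_3' & u_3u_4 & u_3'u_4'\\
w=u_4 & u_2'u_3' & u_1u_2 & u_3'u_4'\\
w=u_4' & u_2'u_3' & u_3u_4 & u_1'u_2'\\
w\in\{u_2',u_3'\},\ z'\neq u_4 & u_4'z' & u_3u_4 & \text{the edge of $q'$ missing $w$}\\
w\in\{u_2',u_3'\},\ z'=u_4 & u_4'z' & u_1u_2 & \text{the edge of $q'$ missing $w$}
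\end{array}
\]
In every row, each quad in~\eqref{eq:three} meets four different components at the time it is added.
\end{claimproof}

Call a component $K$ \emph{heavy} if some $m_K\in N$ is doubly $\alpha$-attached to $K$ for some $\alpha\in I$. By Claim~\ref{cl:horn}, $m_K$ is not $\beta$-attached to any other component for any $\beta\in I$. In particular the edges $m_K$ are distinct. For heavy $K$ and $\beta\in I$, either $m_K$ is $\beta$-attached to $K$ and $\eps_\beta(K)\leq0$, or $m_K$ is counted by $\nu_\beta$. So the heavy components contribute at most $\nu_\beta$ to the sum in~\eqref{eq:count} for $\beta$, and Lemma~\ref{lem:basic}(d) gives $\sum(1-s_\beta(K))\geq1$, where $K$ runs over the components that are not heavy. Summing over $\beta\in I$ yields
\begin{equation}\label{eq:avg}
\sum_K\max\Big\{0,\,|I|-\sum_{\beta\in I}s_\beta(K)\Big\}\geq|I|.
\end{equation}
Trivial components contribute nothing to~\eqref{eq:avg}. If $K$ is nontrivial and two of the chosen leaves lie outside $K$, then $\sum_{\beta\in I}s_\beta(K)\geq4$ by Lemmas~\ref{lem:link} and~\ref{lem:leaf}(c). Thus, for three leaves in different components, the left-hand side of~\eqref{eq:avg} would vanish, which proves (a). For two leaves only $K_0$ and $K_1$ can contribute, which proves (b).
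\end{proof}

\subsection{Finding two rainbow triangles}

\begin{lemma}\label{lem:two}
In every optimal configuration $(F,N,d)$, the colour $d$ fills at least two leaves.
\end{lemma}

\begin{proof}
Suppose not. Since $d$ fills every leaf of a component that it saturates, it saturates exactly one component $Q$, this component is small, and $d$ fills no leaf outside $Q$. Let $q$ be the quad of $Q$ and let $a$ be its colour. By~\eqref{eq:count} we have $\eps_d(Q)=1$, $\nu_d=0$, and $\eps_d(K)=0$ for all $K\neq Q$. So the edges of $N$ are $d$-attached to pairwise distinct components other than $Q$, and by Lemma~\ref{lem:basic}(e) every nontrivial component other than $Q$ has a doubly $d$-attached edge. Let $Z$ be the union of $V(N)$ and all components that have a $d$-attached edge. Then $|Z|=3(n-2)>0$, so $N\neq\varnothing$.

\begin{claim}\label{cl:one}
The matching $N$ has exactly one edge, and its colour saturates $Q$.
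\end{claim}

\begin{claimproof}[Proof of Claim~\ref{cl:one}]
By Lemma~\ref{lem:link}, the colours $a$, $d$ and those colours of $N$ that saturate $Q$ fill $q$ in pairwise different directions. So at most one colour of $N$ saturates $Q$.

Let $j$ be the number of edges of $N$ that are not doubly $d$-attached. Such an edge, of colour $c$ say, is $d$-attached to a trivial component, so we can switch to make $c$ missing. Let $K'\neq Q$ be a nontrivial component and let $m'$ be its doubly $d$-attached edge. By Lemma~\ref{lem:nbrs}(b), applied to both ends of $m'$, this edge is not $c$-attached to any component other than $K'$ after the switch. Hence, in the new configuration, $\eps_c(K')\leq0$ or $m'$ is counted by $\nu_c$. Now~\eqref{eq:count} gives $\eps_c(Q)=1$, so $c$ saturates $Q$. It follows that $j\leq1$.

Return to $(F,N,d)$ and let $c$ be any colour of $N$. By Lemma~\ref{lem:nbrs}, at most $j$ vertices of $V(N)$ have a $c$-neighbour outside $Z$. Lemma~\ref{lem:basic}(b) therefore gives
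\[
3n-2\leq |V_c|\leq |Z|+\big(4-s_c(Q)\big)+j,
\]
that is, $s_c(Q)\leq j\leq1$. As $c$ is blocked on $Q$, it saturates $Q$ by Lemma~\ref{lem:leaf}(b). This holds for every colour of $N$, so $|N|=1$.
\end{claimproof}

Let $N=\{xy\}$, let $c$ be the colour of $xy$, and let $K$ be the component to which $xy$ is $d$-attached. Then $Z=K\cup\{x,y\}$, and $K$ has $n-3\geq1$ quads. The colours $a,c,d$ fill $q$ in the three different directions. By Lemma~\ref{lem:basic}(e) we have $s_d(K)=2$, and there is a $d$-edge $xw$ with $w\in K$ not covered by $d$.

We choose a quad $r$ of $K$ and a set $H$. If $d$ fills a quad of $K$, let $r$ be such a quad and let $H=\varnothing$. By Lemma~\ref{lem:rigid}(a), $r$ has two private vertices. Otherwise let $r$ be the leaf that has $w$ as a private vertex, and take $H$ from Lemma~\ref{lem:rigid}(b). Let $b$ be the colour of $r$. In both cases $b$ is linked to $d$ outside $Q$, and some $d$-edge $g$ crosses $r$ and misses the piece containing $w$. Moreover, for every $v\notin H$ there is a rainbow matching in $K\setminus\{v\}$ that uses exactly the colours other than $a,b,c$.

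No $b$-edge joins two components. Indeed, by transitivity we could choose such an edge to avoid $H$, and then extend it to a rainbow matching of size $n$ by $xy$, an edge of $q$ and one of the matchings just described. So at most two vertices of $V_b\setminus Z$ are not covered by $b$, namely a $b$-neighbour of $x$ and one of $y$. As $|V_b\setminus Z|\geq4$, there is a $b$-edge $e$ inside $Q$. By Lemma~\ref{lem:link}(a) it has neither the direction of $a$ nor that of $d$, so it is opposite to a $c$-edge $e'$.

Exactly one piece of $r$ contains no vertex of $g\cup\{w\}$. Let $h$ be the edge of $r$ that meets it. Deleting $q$, $r$, $xy$ and adding $\{g,xw\}$, $\{h,e\}$, $\{xy,e'\}$ gives a configuration with missing colour $a$ and more quads, a contradiction.
\end{proof}

\begin{lemma}\label{lem:twin}
There is an optimal configuration $(F,N,d)$ with two leaves $q,q'$, of colours $a,b$ and in components $K_0,K_1$ respectively, for which the following holds with $A:=\{a,b,d\}$.
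\begin{enumerate}[label=\textup{(T\arabic*)}]
\item There are sets $P=\{p_a,p_b,p_d\}$ and $P'=\{p_a',p_b',p_d'\}$ of three private vertices of $q$ and of $q'$ such that $e_\alpha:=P\setminus\{p_\alpha\}$ and $e'_\alpha:=P'\setminus\{p'_\alpha\}$ are $\alpha$-edges for all $\alpha\in A$, with $e_a\in q$ and $e'_b\in q'$.
\item For all $\alpha\in A$ there are $\alpha$-edges $p_\alpha v_\alpha$ and $p'_\alpha v'_\alpha$ with $v_\alpha\in K_0\setminus P$ and $v'_\alpha\in K_1\setminus P'$. We have $v_\alpha,v'_\alpha\notin P\cup P'$, except possibly when $\alpha=d$ and $p_dp_d'$ is a $d$-edge.
\item If $K_0=K_1$, then $a,b,d$ saturate $K_0$. Otherwise $K_0$ is small, and $K_1$ is small or not saturated by $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apart from the last sentence of (T2), properties (T1) and (T2) say that $a,b,d$ fill each of $q,q'$ in three different directions.

First suppose that, in some optimal configuration, $d$ saturates a large component $K_0$. Let $q,q'$ be two of its leaves, of colours $a,b$, with standard labellings $u_i,z,P$ and $u_i',z',P'$ for $d$. Put $K^\circ:=K_0\setminus(P\cup P')$. As $d$ is blocked, $z\in K^\circ\cup\{u_4'\}$ and $z'\in K^\circ\cup\{u_4\}$. By Lemma~\ref{lem:avg}(b), $a$ and $b$ saturate $K_0$ too.

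Exchange $q$ for $\{u_2u_3,u_4z\}$. In the resulting forest $F'$ the colour $a$ is blocked, so $u_4$ has no $a$-neighbour in $K_0\setminus P$, and by transitivity neither has $u_3$. An $a$-neighbour of $u_2$ in $P'$ is also one of $u_1\in K^\circ$. Hence every vertex of $P'$ has an $a$-neighbour in $P'\cup K^\circ$. In $F'$ the set $K^\circ$ lies in the piece of $q'$ that contains $u_1'$, so $u_3'u_4'$ is not an $a$-edge and $u_2'$ has no $a$-neighbour in $K^\circ$. As in Lemma~\ref{lem:leaf}(a), it follows that one of $u_3',u_4'$ is an $a$-neighbour of $u_2'$ and the other has an $a$-neighbour in $K^\circ$. By symmetry the same holds for $b$ on $P$. If $u_4'$ had an $a$-neighbour in $K^\circ$, then this $a$-edge, the $d$-edge $u_2'u_3'$ and the $b$-edge inside $P$ would form an augmenting matching. So $a$ fills $q'$ in the third direction, and likewise $b$ fills $q$ in the third direction. This gives (T1)--(T3).

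Now suppose that no missing colour of an optimal configuration saturates a large component. Then each term in Lemma~\ref{lem:avg}(b) is $0$ if $K$ is large, and is $0$, $1$ or $3$ if $K$ is small, by Lemma~\ref{lem:leaf}(b). So whenever Lemma~\ref{lem:avg}(b) applies, one of the two components is small and saturated by all three colours.

Take any optimal $(F,N,d)$ and, by Lemma~\ref{lem:two}, two leaves $q,q'$ that $d$ fills, of colours $a,b$ and in components $K_0,K_1$. We may assume that $K_0$ is small and saturated by $a,b,d$. Exchanging $q$ gives an optimal configuration $(F',N,a)$. By Lemma~\ref{lem:two}, $a$ fills a leaf $q''$ outside $K_0$, of colour $c$ say.

Suppose that $q''\neq q'$. Applying the above to $(F',N,a)$ shows that $a,c,d$ all saturate $K_0$, or that they all saturate a small component containing $q''$. The latter contradicts Lemma~\ref{lem:avg}(a) for $d$. So $c$ saturates $K_0$. By Lemma~\ref{lem:link}(a), applied to both configurations, $b$ and $c$ fill $q$ in the direction that is used by neither $a$ nor $d$. Thus $K_0$ contains a $b$-edge and a $c$-edge that are disjoint. Together with a $d$-edge between private vertices of $q'$ and an $a$-edge between private vertices of $q''$, they form an augmenting matching.

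Hence $q''=q'$, so $a,b,d$ fill both $q$ and $q'$. Their directions differ by Lemmas~\ref{lem:basic}(a) and~\ref{lem:link}(a), and (T1)--(T3) follow.
\end{proof}

\subsection{The fourth colour}

We can now show that the counterexample $G$ does not exist.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Fix a configuration and notation as in Lemma~\ref{lem:twin}. Our first goal is to show that $N$ is empty and that the quads other than $q,q'$ form a single component.

\begin{claim}\label{cl:avoid}
Let $c$ be the colour of a leaf outside $K_0\cup K_1$ that $d$ fills, or of an edge of $N$ that is $d$-attached to a component other than $K_0$. Then $c$ covers no vertex of $P$. The same holds with the roles of $(K_0,P)$ and $(K_1,P')$ interchanged.
\end{claim}

\begin{claimproof}[Proof of Claim~\ref{cl:avoid}]
By (T2), replacing $q,q'$ by $\{e_b,p_bv_b\}$ and $\{e'_a,p'_av'_a\}$ gives an optimal configuration with the same components, in which the first new quad has the same pieces as $q$. In both configurations $c$ is linked to $d$ outside $K_0$. A $c$-edge inside $K_0$ that meets $P$ crosses $q$, and Lemma~\ref{lem:link}(a) excludes each of the three directions for it.
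\end{claimproof}

Suppose that $d$ fills a leaf outside $K_0\cup K_1$, or that an edge of $N$ is $d$-attached to a trivial component, and let $c$ be the colour of this leaf or edge. An exchange or a switch makes $c$ missing and keeps the nontrivial components. By Claim~\ref{cl:avoid} and Lemma~\ref{lem:basic}(d), we then have $\sum_{K\in\{K_0,K_1\}}\eps_c(K)\leq-2$. So $c$ saturates at least three components by~\eqref{eq:count}, contrary to Lemma~\ref{lem:avg}(a). Hence neither of these situations occurs.

Let $\mathcal K$ consist of $K_0$, $K_1$ and all nontrivial components $K$ with $\eps_d(K)<0$. We call the other nontrivial components \emph{ordinary}. By Lemma~\ref{lem:basic}(e), an ordinary component $K$ has $\eps_d(K)=0$ and exactly one $d$-attached edge, which is doubly $d$-attached. From~\eqref{eq:count} we obtain
\begin{equation}\label{eq:K}
\sum_{K\in\mathcal K}\eps_d(K)\geq1+\nu_d+|V(N)\setminus V_d|,
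\end{equation}
and in particular $|\mathcal K|\leq3$.

\begin{claim}\label{cl:unattached}
No edge of $N$ is $d$-attached to a component. In particular, there are no ordinary components.
\end{claim}

\begin{claimproof}[Proof of Claim~\ref{cl:unattached}]
Suppose that an edge of $N$, of colour $c$, is $d$-attached to a component $K$. We know that $K$ is nontrivial. Let $j$ be the number of edges of $N$ that are not $d$-attached to an ordinary component. Then $j=\nu_d+\sum_{K'\in\mathcal K}t_d(K')$, so~\eqref{eq:K} gives $j\leq|\mathcal K|-1$. The union $W$ of $V(N)$ and all nontrivial components has $3n-3+|\mathcal K|-j$ vertices.

Let $P^*:=(P\cup P')\setminus K$. By Claim~\ref{cl:avoid}, $c$ covers no vertex of $P^*\cup(V\setminus W)$. By Lemma~\ref{lem:nbrs}, no such vertex has a $c$-neighbour in an edge of $N$ that is $d$-attached to an ordinary component. So at most $2j$ of these vertices belong to $V_c$, by Lemma~\ref{lem:basic}(b). Hence $3n-2\leq|W|-|P^*|+2j$, which gives
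\[
|P^*|\leq|\mathcal K|+j-1\leq2|\mathcal K|-2\leq 4.
\]
Thus $K\in\{K_0,K_1\}$. Since $\eps_d(K)\leq0$, inequality~\eqref{eq:K} forces $K_0\neq K_1$ and $|\mathcal K|=2$. But then $|P^*|=3>2|\mathcal K|-2$, a contradiction.
\end{claimproof}

Suppose that $N\neq\varnothing$. By Claim~\ref{cl:unattached} and~\eqref{eq:K}, $N$ is a single edge $xy$ with $x,y\in V_d$, and $K_0,K_1$ are distinct, are saturated by $d$ and are the only nontrivial components. By (T3) both are small, so $n=4$, and each of them carries a $K_4$ properly coloured with the colours of $A$. As $xy$ is not $d$-attached to a component, $x$ and $y$ are $d$-neighbours. The situation is symmetric in $a,b,d$, because placing any two of these colours on $K_0$ and $K_1$ gives a configuration as in Lemma~\ref{lem:twin}. So $x$ and $y$ are joined in all three colours of $A$. The fourth colour has at least ten vertices, and thus an edge $f$ that misses $x$ and $y$. There are edges in $K_0$ and in $K_1$ that miss $f$ and have two different colours from $A$. Together with $f$, and with $xy$ in the third colour of $A$, they form a rainbow matching of size four, a contradiction.

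So $N=\varnothing$. The forest $F^\circ:=F\setminus\{q,q'\}$ has $n-3\geq1$ quads, and they lie in a single component $T$. Indeed, by (T3) and~\eqref{eq:K}, either $\mathcal K=\{K_0,K_1\}$ and we have $K_0=K_1$ or $K_0$ small, or else $|\mathcal K|=3$ and both $K_0$ and $K_1$ are small. Note that
\[
|T\cup P\cup P'|=(3n-8)+6=3n-2.
\]
Put $R:=V\setminus(T\cup P\cup P')$. From now on, leaves, pieces and covered vertices refer to $F^\circ$, and $\alpha,\beta,\gamma$ always denote the three colours of $A$ in some order.

\begin{claim}\label{cl:T}
Each $\alpha\in A$ is blocked on $T$ and satisfies $s_\alpha(T)\leq2$. Every vertex of $V_\alpha\setminus(P\cup P')$ that $\alpha$ does not cover is an $\alpha$-neighbour of $p_\alpha$ or $p'_\alpha$. If $s_\alpha(T)=2$, then $p_\alpha p'_\alpha$ is not an $\alpha$-edge, and $v_\alpha,v'_\alpha$ are distinct and not covered by $\alpha$.
\end{claim}

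\begin{claimproof}[Proof of Claim~\ref{cl:T}]
Using $e_\beta$ and $e'_\gamma$ for the other two colours, we see that $\alpha$ is blocked on $T$ and that every $\alpha$-edge missing $P\cup P'$ lies inside $T$. In the same way, $p_\beta$ has no $\alpha$-neighbour outside $P\cup P'$, and by symmetry neither have $p_\gamma,p'_\beta,p'_\gamma$.

Let $X$ be the set of vertices of $V_\alpha\setminus(P\cup P')$ not covered by $\alpha$. By the above, each vertex of $X$ is an $\alpha$-neighbour of $p_\alpha$ or $p'_\alpha$, and by transitivity it is the only $\alpha$-neighbour of that vertex outside $P\cup P'$. So $|X|\leq2$, and equality implies that $p_\alpha p'_\alpha$ is not an $\alpha$-edge and that $X=\{v_\alpha,v'_\alpha\}$. The claim follows from $3n-2\leq|V_\alpha|=3n-2-s_\alpha(T)+|X|$.
\end{claimproof}

\begin{claim}\label{cl:fill}
Suppose that $\gamma$ fills a quad $r$ of $T$, of colour $c$, and that $\gamma=d$ if $p_dp'_d$ is a $d$-edge. Let $f$ be an $\alpha$-edge crossing $r$. Then
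\begin{enumerate}
\item the pairs $e_\gamma$ and $e'_\gamma$ are also $c$-edges,
\item the direction of $f$ is neither that of $r$ nor the one in which $\gamma$ fills $r$, and
\item every $\gamma$-neighbour of $p_\gamma$ or $p'_\gamma$ outside $P\cup P'$ lies in a piece of $r$ that $f$ meets.
\end{enumerate}
\end{claim}

\begin{claimproof}[Proof of Claim~\ref{cl:fill}]
Replacing $r$ by a quad of colour $\gamma$ and applying Lemma~\ref{lem:choice}, we see that every rainbow matching with colours $c,\alpha,\beta$ has at least two vertices in $T$. Since $v_\beta,v'_\beta\notin P\cup P'$, this rules out the following $c$-edges.
\[
\begin{array}{l|c|c}
\text{$c$-edge} & \text{$\alpha$-edge} & \text{$\beta$-edge}\\ \hline
\text{from $R$ to $R\cup T$} & e_\alpha & e'_\beta\\
\text{from $p_\alpha$ to $R\cup T\cup\{p'_\beta\}$} & e_\alpha & e'_\beta\\
\text{from $p_\alpha$ to $\{p'_\alpha,p'_\gamma\}$} & e_\alpha & p'_\beta v'_\beta\\
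p_\alpha p_\gamma & e'_\alpha & p_\beta v_\beta
\end{array}
\]
So the only possible $c$-neighbour of $p_\alpha$ is $p_\beta$. By symmetry the converse holds too, and the same is true in $P'$. A $c$-edge from $p_\gamma$ to $R$ would form an augmenting matching with $e_\gamma,e'_\beta,f$, and similarly for $p'_\gamma$. Hence $V_c$ misses $R$. This forces $V_c=T\cup P\cup P'$, and (a) follows.

If $f$ were opposite to a $\gamma$-edge $g$ at $r$, then $f$, $g$, $e'_\beta$ and the $c$-edge on $e_\gamma$ would be augmenting. As $\alpha$ is blocked on $T$, this proves (b). If a $\gamma$-neighbour $v$ of $p_\gamma$ violated (c), then $f$, $p_\gamma v$, $e'_\beta$ and the $c$-edge on $e_\gamma$ would be augmenting. The argument for $p'_\gamma$ is symmetric.
\end{claimproof}

By Claim~\ref{cl:T}, every leaf of $T$ is crossed by an edge of each colour of $A$. We distinguish four cases.

\smallskip
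\noindent\emph{Case 1: $p_dp_d'$ is a $d$-edge.}
Then $K_0=K_1$ by Lemma~\ref{lem:basic}(b), so $T\subseteq V_a$ by (T3). By Claim~\ref{cl:T} we have $s_d(T)\leq1$, so $d$ fills a leaf $r$ of $T$, of colour $c$ say. By Claim~\ref{cl:fill}, $e_d$ and $e_d'$ are $c$-edges, and all $a$-edges crossing $r$ have the same direction. If $f$ is such an edge, then $v_b$ lies in a piece that $f$ meets, since otherwise $f$, $p_bv_b$, $p_dp'_d$ and the $c$-edge on $e'_d$ would be augmenting. The same holds for $v'_b$.

Hence all $a$-edges crossing $r$ join the same two pieces, and the union of these contains $v_b$ and $v'_b$. One of the other two pieces consists of a private vertex $u$, which is therefore not covered by $a$. By Claim~\ref{cl:T} and symmetry we may assume that $p_au$ is an $a$-edge. Now $p_au$, $p_bv_b$, $p_dp'_d$ and the $c$-edge on $e'_d$ form an augmenting matching, a contradiction.

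\smallskip
In the remaining cases $p_dp_d'$ is not a $d$-edge, so all $v_\alpha,v'_\alpha$ lie outside $P\cup P'$.

\smallskip
\noindent\emph{Case 2: some $\gamma\in A$ fills a leaf $r$ of $T$.}
Take a standard labelling $u_i,z$ of $r$ for $\gamma$, and let $f$ be any $\alpha$-edge crossing $r$. By Claim~\ref{cl:fill}(c) we have $v_\gamma\in T$. If $v_\gamma$ were an end of one of the $\gamma$-edges $u_2u_3$ and $u_4z$, then both ends of this edge would be $\gamma$-neighbours of $p_\gamma$, and parts (b) and (c) of Claim~\ref{cl:fill} would contradict each other. So $T$ is large and $v_\gamma$ lies in the piece containing $u_1$. By the same two parts, $f$ joins this piece to $u_3$. Thus $\alpha$ covers neither $u_2$ nor $u_4$, and the same goes for $\beta$.

In particular, we have shown that no leaf of $T$ is filled by two colours of $A$. But $T$ has a second leaf, and both $\alpha$ and $\beta$ fill it because $s_\alpha(T),s_\beta(T)\leq2$. This is a contradiction.

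\smallskip
\noindent\emph{Case 3: no colour of $A$ fills a leaf of $T$, but some $\gamma\in A$ fills a quad $r$ of $T$.}
By Lemma~\ref{lem:rigid}(a), $T$ is a path, and each colour of $A$ leaves exactly two of its vertices uncovered, one private vertex in each leaf. So there is an $\alpha$-edge $f$ that crosses $r$ and contains a private vertex of $r$. By Claim~\ref{cl:fill}(c), $v_\gamma$ and $v'_\gamma$ lie in pieces that $f$ meets. By Claim~\ref{cl:T} they are then the two vertices of $T$ not covered by $\gamma$, so one lies in each of the two nontrivial pieces of $r$. But $f$ meets at most one of these pieces, a contradiction.

\smallskip
\noindent\emph{Case 4: no colour of $A$ fills a quad of $T$.}
Let $r$ be a leaf of $T$, of colour $c$. For $\gamma\in A$ let $H_\gamma$ be the set given by Lemma~\ref{lem:rigid}(b). Thus, for every $v\notin H_\gamma$, there is a rainbow matching $M_\gamma(v)$ in $T\setminus\{v\}$ that uses exactly the colours other than $\alpha,\beta,c$. We first note the following.
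\begin{itemize}
\item[($*$)] For each $\alpha\in A$ there is a rainbow matching that uses exactly the colours other than $\alpha$ and $c$, and that meets $P\cup P'$ in at most one vertex, which is $p_\beta$ or $p'_\beta$.
\end{itemize}
Indeed, if $v_\beta\notin H_\gamma$, we add $p_\beta v_\beta$ to $M_\gamma(v_\beta)$, and similarly if $v'_\beta\notin H_\gamma$. Since $s_\beta(T)=2$, the vertices $v_\beta,v'_\beta$ are distinct and not covered by $\beta$. So if both lie in $H_\gamma$, then $T$ is small and its $\beta$-edge and its $\gamma$-edge are disjoint. These two edges are as required.

Suppose that a $c$-edge $f$ joins $R$ to $R\cup T$, or $p_\alpha$ to $R\cup T\cup\{p'_\beta\}$. By transitivity we may choose $f$ to miss $H_\gamma$. Then $f$, $e_\alpha$, $e'_\beta$ and a suitable $M_\gamma(v)$ form a rainbow matching of size $n$. So there is no such edge, and the same holds with $P$ and $P'$ interchanged. A $c$-edge $p_\alpha p'_\alpha$ is impossible as well, since together with one of $e_\alpha,e'_\alpha$ it would complete the matching in ($*$).

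As the order of $\alpha,\beta,\gamma$ was arbitrary, every $c$-edge lies inside $T$, $P$ or $P'$. Therefore $V_c=T\cup P\cup P'$, and both $P$ and $P'$ are triangles of colour $c$. By symmetry assume that the matching in ($*$) misses $P'$. Adding the $c$-edge $p_\alpha p_\gamma$ and the $\alpha$-edge $e'_\alpha$ to it gives a rainbow matching of size $n$. This last contradiction proves the theorem.
\end{proof}

\section{Concluding Remarks}

With the value of $\vv(n)$ known, it is natural to ask for the extremal multigraphs. The union of $n-1$ triangles is not always the only one. For $n=5$, take three disjoint copies of $K_4$. In each copy, give one perfect matching the colours $1,2,3$, the second one the colour $4$, and the third one the colour $5$. Every colour has $12=3n-3$ vertices. A matching of size five contains perfect matchings of two of the copies, and if it were rainbow, these four edges would all have colours from $\{1,2,3\}$, which is impossible.

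\begin{problem}
For $n\geq4$, describe all families of $n$ equivalence relations with kernels of size at least $3n-3$ that have no rainbow matching.
\end{problem}

Clemens, Ehrenm\"uller and Pokrovskiy~\cite{CEP} also asked for the analogue of $\vv(n)$ for simple graphs. Munh\'a Correia and Yepremyan~\cite{MY} showed that it is $2n+o(n)$. Our method spends three vertices on every colour, so it does not seem to bear on the exact value in that setting.

\end{document}
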